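\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}

\title[Global solution to nonlinear Dirac equation]
{A short proof of global existence and uniqueness in $L^2$ for the
Gross--Neveu and Thirring models in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Dirac equation, Gross--Neveu model, global strong
solution, weighted energy estimate}
\subjclass[2020]{Primary 35Q41; Secondary 35L60, 35Q40}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhao that the cubic Dirac
equations of Thirring and Gross--Neveu type in $\R^{1+1}$ have a unique
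global strong solution for every initial datum in $L^2(\R)$. It rests on one
energy inequality, with an explicit weight computed from the initial data.
The inequality holds for large data and on any time interval, and it also
shows that the flow is Lipschitz continuous on bounded subsets of $L^2(\R)$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the cubic Dirac system
\begin{equation}\label{eq-dirac}
\left\{\begin{array}{l}
i(u_t+u_x)=-mv+N_1(u,v),\\
i(v_t-v_x)=-mu+N_2(u,v),
\end{array}\right.
\end{equation}
for complex valued functions $u,v$ of $x\in\R$ and $t\ge0$, subject to
\begin{equation}\label{eq-data}
(u,v)|_{t=0}=(u_0,v_0).
\end{equation}
Here $m\ge0$, $N_1=\partial_{\bar u}W$ and $N_2=\partial_{\bar v}W$, where
\[
W=\alpha|u|^2|v|^2+\beta(\bar uv+u\bar v)^2,\qquad \alpha,\beta\in\R.
\]
Written out, the nonlinear terms are
\begin{equation}\label{eq-N}
N_1=(\alpha+2\beta)\,uv\bar v+2\beta\,\bar uv^2,\qquad
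N_2=(\alpha+2\beta)\,vu\bar u+2\beta\,\bar vu^2.
\end{equation}
The case $\beta=0$ is the Thirring model \cite{thirring}, and the case
$\alpha=0$ is the Gross--Neveu model \cite{gross-neveu}.

Global solutions with regular data were obtained by Delgado \cite{delgado}
for the first model and by Huh \cite{huh} for the second. In the critical
space $L^2$, Candy \cite{candy} treated the Thirring model, and the
Gross--Neveu model was treated by Zhang and Zhao \cite{zhang-zhao} and by Huh
and Moon \cite{huh-moon}; see also \cite{zhang} for small data. The papers
\cite{candy,huh-moon} use product norms in null coordinates, localized in
space and time. The paper \cite{zhang-zhao} uses functionals of Bony and
Glimm type on triangles carrying little charge, followed by an induction over
a grid of such triangles. Functionals of this kind remain the main tool in
the recent work \cite{li-zhang-zhao}. The simplest earlier proof known to us
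is that of Selberg \cite{selberg}, which also allows an electromagnetic
field. It introduces function spaces adapted to the local conservation of
charge, proves linear and trilinear estimates in them, and iterates under a
smallness condition. The local solution is then continued by showing that the
charge does not concentrate. All these arguments proceed by small time steps,
whose length depends on the profile of the data.

Our purpose is to show that the small steps can be dispensed with. We write
\[
S_T=\R\times[0,T],\qquad \|(f,g)\|^2=\int_\R(|f|^2+|g|^2)\,dx .
\]
A \emph{classical solution} on $S_T$ is a solution in $C^1(S_T)$, with no
condition at spatial infinity. The notion of strong solution is that of
\cite{zhang-zhao}.

\begin{definition}\label{def-strong}
We call $(u,v)\in C([0,\infty);L^2(\R))$ a strong solution of
\eqref{eq-dirac}--\eqref{eq-data} on $S_T$ if it is the limit in $L^2(S_T)$
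of classical solutions of \eqref{eq-dirac} on $S_T$ whose initial values tend
to $(u_0,v_0)$ in $L^2(\R)$. It is a global strong solution if this holds for
every $T>0$.
\end{definition}

The idea of the proof is as follows. By the argument of Delgado and Huh,
$|u|^2$ and $|v|^2$ are bounded by $h(x-t)$ and $h(x+t)$ respectively, up to
a constant factor, where $h$ is a constant plus the initial charge density.
The function
\[
\psi(x,t)=\int_{x-t}^{x+t}h(y)\,dy
\]
is bounded on $S_T$ in terms of $T$ and the total charge, and it satisfies
$(\partial_t\pm\partial_x)\psi=2h(x\pm t)$. These derivatives dominate the
coefficients in the energy inequality for the difference of two solutions.
Hence the weight $e^{-\lambda\psi}$, with $\lambda$ large, absorbs every
error term, whatever the size of the data. No auxiliary function space,
interaction functional or subdivision of the domain is needed.

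Exponential weights whose characteristic derivatives give a favorable term
are a known device: see Alinhac's ghost weight \cite{alinhac}, and
\cite{luli-yang-yu} for weights in both null variables in one dimension. The
pointwise bound is due to Huh \cite{huh}, majorants of the form $h(x\mp t)$
play a central role in \cite{selberg}, and the differential inequality for
the difference is essentially that of \cite{zhang-zhao}. What we add is the
choice of the weight and the resulting estimate for large data. Apart from
two textbook facts, stated in Section~\ref{sec-smooth}, everything is proved
below.

The first assertion of the following theorem is
\cite[Theorem 1.1]{zhang-zhao}. The second is a by-product of the proof.

\begin{theorem}\label{thm-main}
For every $(u_0,v_0)\in L^2(\R)$ there is exactly one global strong solution
$(u,v)\in C([0,\infty);L^2(\R))$ of \eqref{eq-dirac}--\eqref{eq-data}, and
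$|u||v|\in L^2(S_T)$ for every $T>0$.

If $(u,v)$ and $(u',v')$ are two such solutions with
$\|(u_0,v_0)\|^2\le M$ and $\|(u_0',v_0')\|^2\le M$, then for
$0\le\tau\le T$
\begin{equation}\label{eq-stability}
\begin{split}
&\|(u-u',v-v')(\cdot,\tau)\|^2+\|uv-u'v'\|_{L^2(S_\tau)}^2\\
&\hspace{4cm}\le C\,\|(u_0-u_0',v_0-v_0')\|^2,
\end{split}
\end{equation}
where $C$ depends only on $M,T,m,\alpha,\beta$.
\end{theorem}

In Section~\ref{sec-estimates} we construct smooth solutions and prove
\eqref{eq-stability} for classical solutions. Section~\ref{sec-proof} deduces
the theorem by density.

\section{Estimates on classical solutions}\label{sec-estimates}

\subsection{Bounds along the characteristics}

Put $D_\pm=\partial_t\pm\partial_x$ and $\kappa=m+|\alpha|+4|\beta|$. The
system reads
\begin{equation}\label{eq-system}
D_+u=i(mv-N_1),\qquad D_-v=i(mu-N_2),
\end{equation}
and it is invariant under $(u,v,x)\mapsto(v,u,-x)$. Since $\bar uv+u\bar v$
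and $\bar uN_1+\bar vN_2=2W$ are real, classical solutions satisfy
\begin{equation}\label{eq-charge}
D_+|u|^2+D_-|v|^2=0.
\end{equation}

Let $a\le b$ and $0\le\tau\le(b-a)/2$, and let $\Omega$ be the trapezoid
$0\le t\le\tau$, $a+t\le x\le b-t$. For $f,g\in C^1(\Omega)$, Green's formula
gives
\begin{equation}\label{eq-green}
\begin{split}
&\int_{a+\tau}^{b-\tau}(f+g)(x,\tau)\,dx
+2\int_0^\tau\big(f(b-s,s)+g(a+s,s)\big)\,ds\\
&\qquad=\int_a^b(f+g)(x,0)\,dx+\iint_\Omega(D_+f+D_-g)\,dx\,dt.
\end{split}
\end{equation}

The first lemma is a form of the estimate in \cite{huh}.

\begin{lemma}\label{lem-pointwise}
Let $(u,v)$ be a classical solution on $S_T$ with $\|(u_0,v_0)\|^2\le M$, and
let $A=e^{\kappa(2T+M)}$. Then on $S_T$
\begin{align*}
1+|u(x,t)|^2&\le A\big(1+|u_0(x-t)|^2\big),\\
1+|v(x,t)|^2&\le A\big(1+|v_0(x+t)|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
Take $f=|u|^2$, $g=|v|^2$, $[a,b]=[x-t,x+t]$ and $\tau=t$ in
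\eqref{eq-green}. By \eqref{eq-charge},
\[
2\int_0^t|v(x-t+s,s)|^2\,ds\le M.
\]
By \eqref{eq-N} and \eqref{eq-system},
\[
D_+|u|^2\le2\kappa\big(|u||v|+|u|^2|v|^2\big)\le2\kappa(1+|u|^2)(1+|v|^2).
\]
Thus $D_+\log(1+|u|^2)\le2\kappa(1+|v|^2)$. Along the segment from $(x-t,0)$
to $(x,t)$, the function $\log(1+|u|^2)$ therefore increases by at most
$\kappa(2t+M)$. This is the first bound, and the second follows by symmetry.
\end{proof}

\subsection{Global smooth solutions}\label{sec-smooth}

The next lemma is also known \cite{delgado,huh}. We derive it from
Lemma~\ref{lem-pointwise} and two standard facts.

\begin{itemize}
\item[(a)] For each integer $s\ge1$, $H^s(\R)$ embeds in the bounded
continuous functions, and \cite[Chapter 13, \S3]{taylor}
\[
\|fg\|_{H^s}\le C_s\big(\|f\|_{L^\infty}\|g\|_{H^s}
+\|g\|_{L^\infty}\|f\|_{H^s}\big).
\]
\item[(b)] Let $G(t)$ be a strongly continuous group of isometries of a
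Banach space $X$, let $F:X\to X$ be Lipschitz on bounded sets, and let
$z_0\in X$. Then
\begin{equation}\label{eq-duhamel}
z(t)=G(t)z_0+\int_0^tG(t-\sigma)F(z(\sigma))\,d\sigma
\end{equation}
has a unique maximal solution $z\in C([0,T^*);X)$, and $z$ is unbounded in
$X$ if $T^*<\infty$ \cite[Chapter 6, Theorem 1.4]{pazy}.
\end{itemize}

\begin{lemma}\label{lem-smooth}
If $u_0,v_0\in C_c^\infty(\R)$, then \eqref{eq-dirac}--\eqref{eq-data} has a
smooth solution on $\R\times[0,\infty)$ which belongs to
$C([0,\infty);L^2(\R))$.
\end{lemma}

\begin{proof}
Fix an integer $s\ge2$. By (a), we may apply (b) with $X=H^s\times H^s$,
$z=(u,v)$, $G(t)(f,g)=(f(\cdot-t),g(\cdot+t))$ and
$F(z)=i(mv-N_1,mu-N_2)$. The solution lies in $C^1([0,T^*);H^{s-1})$, so it
is classical. If $T^*<\infty$, Lemma~\ref{lem-pointwise} bounds $|z|$
uniformly on $\R\times[0,T^*)$. Then (a) gives
$\|F(z(t))\|_{H^s}\le C\|z(t)\|_{H^s}$ for $t<T^*$, and \eqref{eq-duhamel}
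and Gronwall's inequality bound $z$ in $X$, contrary to (b). So $T^*=\infty$.
By uniqueness $z$ does not depend on $s$, and \eqref{eq-system} then shows
that it is smooth in $(x,t)$.
\end{proof}

\subsection{Weighted estimate on the difference of two solutions}

\begin{proposition}\label{prop-stability}
Let $(u,v)$ and $(u',v')$ be classical solutions on $S_T$ with
$\|(u_0,v_0)\|^2\le M$ and $\|(u_0',v_0')\|^2\le M$. Then
\eqref{eq-stability} holds for $0\le\tau\le T$, with
\[
C=\exp\big((3\kappa+1)A(4T+2M)\big),\qquad A=e^{\kappa(2T+M)}.
\]
\end{proposition}

\begin{proof}
Set $U=u-u'$, $V=v-v'$ and
\[
P=1+|u|^2+|u'|^2,\qquad Q=1+|v|^2+|v'|^2,\qquad R=Q|U|^2+P|V|^2.
\]
The differences of the two monomials in $N_1$ are
\[
uv\bar v-u'v'\bar v'=Uv\bar v+u'V\bar v+u'v'\bar V,\qquad
\bar uv^2-\bar u'v'^2=\bar Uv^2+\bar u'(v+v')V,
\]
and each has modulus at most $Q|U|+2\sqrt{PQ}\,|V|$. Since $PQ\ge1$, the
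mass term obeys $m|V|\le m\sqrt{PQ}\,|V|$. Hence
$|D_+U|\le\kappa(Q|U|+2\sqrt{PQ}\,|V|)$. As $2\sqrt{PQ}\,|U||V|\le R$, this
gives $D_+|U|^2\le2\kappa(Q|U|^2+R)$. Adding the symmetric inequality
$D_-|V|^2\le2\kappa(P|V|^2+R)$, we find
\begin{equation}\label{eq-difference}
D_+|U|^2+D_-|V|^2\le6\kappa R.
\end{equation}

Now let $h=2+|u_0|^2+|v_0|^2+|u_0'|^2+|v_0'|^2$ and $\lambda=(3\kappa+1)A$,
and define the $C^1$ weight
\[
w(x,t)=\exp\Big(-\lambda\int_{x-t}^{x+t}h(y)\,dy\Big).
\]
On $S_T$ the integral is at most $4T+2M$, so
\begin{equation}\label{eq-w}
w(x,0)=1,\qquad w\ge C^{-1}\quad\text{on }S_T.
\end{equation}
Lemma~\ref{lem-pointwise} gives $P\le Ah(x-t)$ and $Q\le Ah(x+t)$. Therefore
\begin{align*}
D_+w&=-2\lambda h(x+t)\,w\le-(6\kappa+2)Qw,\\
D_-w&=-2\lambda h(x-t)\,w\le-(6\kappa+2)Pw.
\end{align*}
Together with \eqref{eq-difference}, this yields
\begin{equation}\label{eq-key}
D_+(w|U|^2)+D_-(w|V|^2)\le6\kappa wR-(6\kappa+2)wR=-2wR.
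\end{equation}

Apply \eqref{eq-green} to $f=w|U|^2$ and $g=w|V|^2$, and discard the
nonnegative integral over the lateral sides. Use \eqref{eq-key} and
\eqref{eq-w}, and let $a\to-\infty$ and $b\to\infty$. By monotone
convergence,
\begin{equation}\label{eq-final}
\|(U,V)(\cdot,\tau)\|^2+2\iint_{S_\tau}R\,dx\,dt\le C\|(U,V)(\cdot,0)\|^2.
\end{equation}
Finally, $|uv-u'v'|^2=|Uv+u'V|^2\le2R$.
\end{proof}

\begin{remark}
The Glimm type functional of \cite{zhang-zhao} is also a weighted $L^2$ norm
of $(U,V)$, but it gives $U$ and $V$ different weights. The error terms are
then absorbed only where the charge is small. In \eqref{eq-key} the error and
the gain carry the same factor $w$, which is why no smallness is required.
\end{remark}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}

\subsection{Existence}\label{sec-existence}

Let $\|(u_0,v_0)\|^2\le M$. By truncation and mollification, choose
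$(u_{k0},v_{k0})\in C_c^\infty(\R)$ tending to $(u_0,v_0)$ in $L^2(\R)$, with
$\|(u_{k0},v_{k0})\|^2\le M$. Let $(u_k,v_k)$ be the solutions given by
Lemma~\ref{lem-smooth}.

By Proposition~\ref{prop-stability}, $(u_k,v_k)$ is a Cauchy sequence in
$C([0,T];L^2(\R))$ for every $T>0$. It therefore converges in these spaces,
and hence in $L^2(S_T)$, to some $(u,v)\in C([0,\infty);L^2(\R))$. This limit
is a global strong solution.

Comparison with the zero solution in Proposition~\ref{prop-stability} shows
that $u_kv_k\in L^2(S_T)$, and the same proposition shows that these products
form a Cauchy sequence in $L^2(S_T)$. They tend to $uv$ in $L^1(S_T)$, so
they tend to $uv$ in $L^2(S_T)$. In particular $|u||v|\in L^2(S_T)$.

\subsection{Uniqueness and dependence on the data}

Let $(u,v)$ and $(u',v')$ be strong solutions on $S_T$ with the same data.
Let $(u_k,v_k)$ and $(u_k',v_k')$ be any classical solutions approximating
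them as in Definition~\ref{def-strong}. Their initial values are eventually
bounded in $L^2(\R)$ and have the same limit. Proposition~\ref{prop-stability}
gives
\[
\sup_{0\le t\le T}\|(u_k-u_k',v_k-v_k')(\cdot,t)\|\longrightarrow0.
\]
Thus $(u,v)=(u',v')$ in $L^2(S_T)$, and by continuity the two solutions agree
at every $t\in[0,T]$.

It follows that every global strong solution is the one constructed in
Section~\ref{sec-existence}. For two sets of data, we apply
Proposition~\ref{prop-stability} to the two sequences chosen there and let
$k\to\infty$. This gives \eqref{eq-stability} and completes the proof of
Theorem~\ref{thm-main}. \qed

\begin{remark}
The strong solution also solves \eqref{eq-dirac} in the sense of
distributions. Indeed, $|\bar uv-\bar u'v'|^2\le2R$ as well, so
\eqref{eq-final} shows, as in Section~\ref{sec-existence}, that
$\bar u_kv_k\to\bar uv$ in $L^2(S_T)$. Each monomial in \eqref{eq-N} is one
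of $uv$, $\bar uv$, $u\bar v$ multiplied by one of $u,v,\bar u,\bar v$. Hence
$N_j(u_k,v_k)\to N_j(u,v)$ in $L^1(S_T)$ for $j=1,2$.
\end{remark}

\end{document}
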